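\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal constants in Stein's method with bespoke derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain and Swan bound the Wasserstein-1 distance between a discrete and a continuous law on the real line by two terms, of first and second order in the mesh, with constants depending on the target. We show that, for the Stein kernel weight and large classes of targets, the second term can be removed and the first constant is universal. It is $1$ when the Stein kernel is concave, hence for all normal, gamma and beta targets, and $2$ for all log-concave and all integrated Pearson targets. Both values are optimal, and no constant serves for every target. For a general target and weight function we identify the best constant when the bespoke weights lie in $[0,1]$. For smooth concave kernels we also find the best universal coefficient of a vanishing mesh, which is $1/2$. As an application we prove a conjecture of Germain and Swan on the Moran model.
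\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the Wasserstein distance $W_1(X,Z)=\int_\R|\mathbb P[X\le z]-\mathbb P[Z\le z]|\,dz$ between a discrete random variable $X$ and a continuous one $Z$. Building on the comparison of Stein operators of Goldstein and Reinert \cite{GR}, Germain and Swan \cite{GS} bound this distance by means of a weighted difference operator fitted to the two laws, the \emph{bespoke derivative}. We look for the optimal form of their bound. The following setting is in force throughout.

\medskip
\noindent\textbf{Assumption.} The variable $Z$ has a finite mean and a density $q$ which is continuous and positive on $(a,b)$, $-\infty\le a<b\le\infty$, and zero elsewhere. The function $w:(a,b)\to(0,\infty)$ is such that $qw$ is $C^1$, and $s=(qw)'/q$ is nonincreasing and nonconstant, with $s\in L^1(q)$ and $\E[s(Z)]=0$.

The variable $X$ is \emph{admissible}. This means that it has masses $p_i\in(0,1)$ at points $x_0<x_1<\cdots$ of $\overline{(a,b)}$, indexed by $I=\{0,\dots,\ell\}$ or $I=\N$, that $w(X)$, $s(X)$ and $Xs(X)$ are integrable, and that
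\begin{equation}\label{eq:stand}
\E[s(X)]=0,\qquad \E[Xs(X)+w(X)]=0 .
\end{equation}
An endpoint may be an atom of $X$ if $w$ and $s$ extend continuously to it.
\medskip

Write $w_i=w(x_i)$, and likewise for other functions. The bespoke weights of \cite{GS} are
\[
\pi(x_i)=\pi_i=\frac1{p_iw_i}\sum_{j=0}^i\big((x_j-x_i)s_j+w_j\big)p_j .
\]
They satisfy $\pi_0=1$ and, for finite $I$, $\pi_\ell=0$; we keep these values if $w_0$ or $w_\ell$ vanishes. With $\delta^+(x_i)=x_{i+1}-x_i$ and $\delta^-(x_i)=x_i-x_{i-1}$, set
\[
\M(X)=\E\big[|\pi(X)|\,\delta^+(X)+|1-\pi(X)|\,\delta^-(X)\big].
\]
Let $\tau_q(x)=q(x)^{-1}\int_x^b(u-\E[Z])q(u)\,du$ be the Stein kernel of $q$. Theorem 1.1 of \cite{GS} states that, if moreover $w$ is twice differentiable, $s$ is strictly decreasing and $\tau_q/w$ is bounded, then
\begin{equation}\label{eq:GS}
W_1(X,Z)\le C^0_q(w)\,\M(X)+C^1_q(w)\,\E\big[|\pi(X)|\,\delta^+(X)^2+|1-\pi(X)|\,\delta^-(X)^2\big].
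\end{equation}
The constants, recalled in Remark \ref{rem:GS}, have to be estimated for each target. For $w=\tau_q$, the bounds on $C_q^0$ in \cite{GS} are $1$ for the normal law, $3/2$ for the exponential and $2$ for the gamma. For the beta laws, the bounds on both constants are unbounded functions of the parameters. Our main result is as follows.

\begin{theorem}[Universal Wasserstein bounds]\label{th:main}
Let $w=\tau_q$.
\begin{enumerate}
\item[(i)] If $\tau_q$ is concave on $(a,b)$, then
\[
W_1(X,Z)\le\M(X).
\]
For each such target, the constant $1$ is the best possible.
\item[(ii)] If $q$ is log-concave, or if $\tau_q(x)-x^2$ is concave on $(a,b)$, then
\[
W_1(X,Z)\le2\,\M(X).
\]
The constant $2$ is the best possible over each of these two classes.
\item[(iii)] There is no constant $C$ such that $W_1(X,Z)\le C\M(X)$ for all targets.
\end{enumerate}
The optimality statements and (iii) remain true if $X$ is required to have finite support and $0\le\pi\le1$.
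\end{theorem}

Part (i) covers the normal, gamma and beta laws with arbitrary parameters. In the normal case the inequality is that of \cite{GS}, and only its optimality is new. Part (ii) covers the whole integrated Pearson family $\tau_q(x)=\alpha x^2+\beta x+\gamma$. Indeed, \eqref{eq:stand} then gives $(1-\alpha)\Var[X]=\tau_q(\E[Z])>0$, so an admissible $X$ can exist only if $\alpha<1$.

Behind Theorem \ref{th:main} is a result for general $q$ and $w$. Let $\cH$ be the set of $1$-Lipschitz functions whose derivative vanishes outside a compact subset of $(a,b)$. For $h\in\cH$ put $\bar h=h-\E[h(Z)]$ and $f_h(x)=(qw)(x)^{-1}\int_a^x\bar hq$, so that $wf_h'+sf_h=\bar h$. For $x\ne y$ we define the \emph{two-point Stein factor} by
\[
\kappa(x,y)=\sup_{h\in\cH}\frac{|R_h(x,y)|}{(y-x)^2},\qquad R_h(x,y)=w(x)\big(f_h(y)-f_h(x)-(y-x)f_h'(x)\big).
\]
At an endpoint, $\kappa$ is understood as a lower limit from inside. Lemma \ref{lem:kernel} expresses $\kappa$ as an explicit integral.

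\begin{theorem}[The best constant for a general target]\label{th:general}
It holds that
\begin{equation}\label{eq:local}
W_1(X,Z)\le\sum_i(x_{i+1}-x_i)\Big(|\pi_i|\,p_i\,\kappa(x_i,x_{i+1})+|1-\pi_{i+1}|\,p_{i+1}\,\kappa(x_{i+1},x_i)\Big).
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:tail}
qw\to0\text{ at $a$ and $b$},\qquad \E[|Z|^\eps w(Z)]<\infty\text{ for some }\eps>0 .
\end{equation}
Then the supremum of $W_1(X,Z)/\M(X)$ over all admissible $X$ with $0\le\pi\le1$ is equal to
\[
C^\star_q(w):=\sup\big\{\kappa(x,y):\ x\ne y\text{ in }(a,b),\ (y-x)s(x)<w(x)\big\}\in[0,\infty],
\]
and it is approached by finitely supported variables.
\end{theorem}

We have $\kappa(x,y)\le C_q^0(w)+C_q^1(w)|y-x|$ (Remark \ref{rem:GS}). Thus \eqref{eq:local} contains \eqref{eq:GS}, and it needs none of the three additional hypotheses.

In most applications $0\le\pi\le1$ and all gaps $x_{i+1}-x_i$ are at most some small $\delta$. Theorem \ref{th:main}(i) then gives $W_1(X,Z)\le\delta$, in place of the bound $C_q^0\delta+C_q^1\delta^2$ of \cite[Corollary 1.2]{GS}. As the mesh vanishes, another factor $2$ can be gained.

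\begin{theorem}[Vanishing mesh]\label{th:mesh}
Let $w=\tau_q$ be concave and $C^2$. Let $X_n$ be admissible, with weights in $[0,1]$ and all gaps at most $\delta^{(n)}\to0$. Then
\[
\limsup_{n\to\infty}\frac{W_1(X_n,Z)}{\delta^{(n)}}\le\frac12 .
\]
Equality holds for the normal target and suitable $X_n$ with equally spaced atoms.
\end{theorem}

We do not evaluate $C_q^\star(\tau_q)$ for the individual targets in Theorem \ref{th:main}(ii). Also, for general $q$ and $w$ and unrestricted weights, Theorem \ref{th:general} only places the best constant between $C_q^\star(w)$ and $\sup\kappa$.

The representation of $f_h$ through Mills ratios that we use is known; see D\"obler \cite{Do}. Derivatives of Mills ratios were used to bound Stein solutions by Daly \cite{Da} for the normal law, and in \cite{BRSS} for the gamma law. Rapin and Swan \cite{RS} have recently obtained representations and bounds, including weighted ones, for derivatives of $f_h$ of all orders. They deduce sharp envelopes for integrated Pearson targets and a better Wasserstein bound for the P\'olya urn. Our results concern instead the Taylor remainder $R_h$, in which the weight is frozen at one end of an interval of arbitrary length. The difference matters. The Student law with three degrees of freedom satisfies $|\tau_qf_h''|\le2$, like the normal law, and yet $W_1(X,Z)\le\M(X)$ fails for it (Remark \ref{rem:student}). The device of computing a Stein factor from the sign pattern of a kernel with zero total mass is familiar from birth--death processes \cite{BX}.

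\begin{example}[Moran model]\label{ex:moran}
Let $Z\sim\mathrm{Beta}(\alpha,\beta)$. Let $X$ be the stationary gene count of the two-allele Moran model with $N>\alpha+\beta$ genes and scaled mutation rates $\alpha,\beta$, standardised to have the mean and variance of $Z$. Then $W_1(X,Z)\le1/N$ for all $\alpha,\beta>0$. The slightly stronger Proposition \ref{prop:beta} proves a conjecture from \cite{GS}.
\end{example}

Section \ref{sec:method} develops the method and proves the three theorems. Section \ref{sec:app} contains the applications and the equality case of Theorem \ref{th:mesh}. Two technical steps are left to Appendix \ref{sec:proofs}.

\section{Stein's method with two-point factors}\label{sec:method}

\subsection{Notations}
Let $F$ be the distribution function of $Z$, let $\bar F=1-F$, and set
\[
\rho=qw,\qquad A=\frac F\rho,\qquad B=\frac{\bar F}\rho,\qquad\Gamma_1(x)=\int_a^xF,\qquad\Gamma_2(x)=\int_x^b\bar F .
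\]
Since $\rho'=sq$, the Mills ratios $A$ and $B$ satisfy
\begin{equation}\label{eq:AB}
wA'+sA=1,\qquad wB'+sB=-1,\qquad w(\bar FA'-FB')=1 .
\end{equation}
For $h\in\cH$ we write $f=f_h$ and $g=wf'=\bar h-sf$. Fubini's theorem and the identity $BF=A\bar F$ give
\begin{equation}\label{eq:f}
f(x)=-B(x)\int_a^xFh'-A(x)\int_x^b\bar Fh',\qquad f'(x)=-B'(x)\int_a^xFh'-A'(x)\int_x^b\bar Fh' .
\end{equation}

The functions $f$ and $g$ are bounded. Indeed, near $b$ the function $f$ is a multiple of $B$, the function $s$ is negative and bounded away from $0$, and $\rho(x)\ge\int_x^b|s|q\ge|s(x)|\bar F(x)$. The same argument applies near $a$.

If $a$ is an atom of $X$, then $A(a+)$ equals $0$ when $\rho(a+)>0$ and $1/s(a)$ when $\rho(a+)=0$. Hence $f$, $g$ and $R_h(x,y)=w(x)(f(y)-f(x))-(y-x)g(x)$ extend continuously to $a$. When $\rho(a+)=0$ we get $g(a)=0$, and also $w(a)=0$ because $(\log\rho)'=s/w$ is unbounded near $a$. The same holds at $b$.

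For the discrete law we put $\delta_i=x_{i+1}-x_i$, $S_i=\sum_{j\le i}s_jp_j$, $K_i=\pi_iw_ip_i$ and $L_i=(1-\pi_i)w_ip_i$. The definition of the weights is equivalent to $K_0=w_0p_0$ together with
\begin{equation}\label{eq:rec}
K_{i+1}=K_i-\delta_iS_i+w_{i+1}p_{i+1},\qquad\text{that is,}\qquad\delta_iS_i=K_i+L_{i+1}.
\end{equation}

Reflection of the real line exchanges $A$ and $B$, and preserves all our hypotheses on $q$ and $w$. For finite $I$ it exchanges $\pi$ and $1-\pi$, by \eqref{eq:stand}, and so it preserves $\M(X)$. It will therefore be enough to study $\kappa(x,y)$ for $x<y$.

\subsection{Comparison of operators}
Since $\E[\bar h(X)]=\int h'(u)(F(u)-\mathbb P[X\le u])\,du$, we have $W_1(X,Z)=\sup_{h\in\cH}|\E[\bar h(X)]|$. To the cell $[x_i,x_{i+1}]$ we attach the number
\begin{equation}\label{eq:T}
T_i=\frac{(1-\pi_{i+1})p_{i+1}R_h(x_{i+1},x_i)-\pi_ip_iR_h(x_i,x_{i+1})}{\delta_i}.
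\end{equation}
The next lemma is the comparison identity of \cite{GS}, under our weaker hypotheses.

\begin{lemma}\label{lem:comp}
Suppose that $I$ is finite, or that $0\le\pi\le1$, or that the right-hand side of \eqref{eq:local} is finite. Then $\E[\bar h(X)]=\sum_iT_i$ for all $h\in\cH$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec},
\begin{equation}\label{eq:T2}
T_i=\pi_ip_ig_i+(1-\pi_{i+1})p_{i+1}g_{i+1}-S_i(f_{i+1}-f_i).
\end{equation}
Let $U_i=\pi_ip_ig_i+S_if_i$. Then $U_0=p_0\bar h_0$ and $T_i+U_{i+1}-U_i=p_{i+1}\bar h_{i+1}$, so
\begin{equation}\label{eq:tel}
\sum_{i\le n}p_i\bar h_i=\sum_{i<n}T_i+U_n .
\end{equation}
If $I$ is finite, then $U_\ell=0$. If $I=\N$ and $0\le\pi\le1$, then $U_n\to0$ because $f$ and $g$ are bounded and $p_n,S_n\to0$. The remaining case is treated in Appendix \ref{sec:proofs}.
\end{proof}

When $0\le\pi\le1$, each cell can be cut into two pieces of the kind appearing in $C_q^\star(w)$.

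\begin{lemma}\label{lem:split}
Suppose that $0\le\pi\le1$ and that $\rho\to0$ at $a$ and $b$. For every cell we have $S_i>0$, the point $z_i=x_i+K_i/S_i=x_{i+1}-L_{i+1}/S_i$ lies in $[x_i,x_{i+1}]$, and
\[
T_i=S_i\left(\frac{R_h(x_{i+1},z_i)}{w_{i+1}}-\frac{R_h(x_i,z_i)}{w_i}\right),\qquad(z_i-x_j)s_j\le w_j\quad\text{for }j=i,i+1 .
\]
Here a term whose two arguments coincide is read as $0$.
\end{lemma}

\begin{proof}
The $s_j$ do not all vanish. Otherwise \eqref{eq:stand} would give $\E[w(X)]=0$, whereas $w>0$ at the zeros of $s$. As $(s_j)$ is nonincreasing and $\sum s_jp_j=0$, we get $S_i>0$. The claims on $z_i$ and $T_i$ follow from \eqref{eq:rec} and \eqref{eq:T2}, recalling that $w=g=0$ at an endpoint atom.

If $s_i>0$, then $S_i\ge s_ip_i$, whence $(z_i-x_i)s_i\le\pi_iw_i$. If $s_{i+1}<0$, then $S_i=-\sum_{j>i}s_jp_j\ge|s_{i+1}|p_{i+1}$, whence $(z_i-x_{i+1})s_{i+1}\le(1-\pi_{i+1})w_{i+1}$. For the other signs the inequalities are trivial.
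\end{proof}

\subsection{About the two-point factors}
Fix $x<y$ in $(a,b)$ and let $d=y-x$. Denote by $\hat A=A(x)+dA'(x)$ and $\hat B=B(x)+dB'(x)$ the values at $y$ of the tangents at $x$.

\begin{lemma}\label{lem:kernel}
We have $\kappa(x,y)=d^{-2}\int_a^b|k|$, where
\[
k(u)=w(x)\times\begin{cases}F(u)\,(\hat B-B(y)),&u<x,\\ \bar F(u)\,\hat A-F(u)\,B(y),&x<u\le y,\\ \bar F(u)\,(\hat A-A(y)),&u\ge y.\end{cases}
\]
The function $k$ is continuous except for a jump $k(x+)-k(x-)=d$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:f} gives $R_h(x,y)=\int kh'$, and we take the supremum over $h\in\cH$. The jump equals $d\,w(\bar FA'-FB')(x)=d$ by \eqref{eq:AB}.
\end{proof}

\begin{remark}\label{rem:GS}
The constants in \eqref{eq:GS} are $C_q^0(w)=\frac12(\sup_h\|w'f_h'\|_\infty+\sup_h\|(wf_h')'\|_\infty)$ and $C_q^1(w)=\frac16\|w''\|_\infty\sup_h\|f_h'\|_\infty$, the suprema being over $1$-Lipschitz $h$. As in \cite{GS}, write
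\[
R_h(x,y)=\int_x^y\big(g(t)-g(x)-(w(t)-w(x))f'(t)\big)\,dt
\]
and use $|w(t)-w(x)-(t-x)w'(t)|\le\frac12\|w''\|_\infty(t-x)^2$. This gives $\kappa(x,y)\le C_q^0(w)+C_q^1(w)d$.
\end{remark}

For the rest of this subsection $w=\tau_q$. After a translation we may assume that $\E[Z]=0$, so that $s(t)=-t$. Then $\Gamma_1=\rho+tF$ and $\Gamma_2=\rho-t\bar F$, and therefore
\begin{equation}\label{eq:tau}
A'=\frac{\Gamma_1}{\rho w}>0,\qquad B'=-\frac{\Gamma_2}{\rho w}<0,\qquad B\Gamma_1+A\Gamma_2=1,\qquad B'\Gamma_1+A'\Gamma_2=0 .
\end{equation}
In particular $k$ is strictly decreasing on $(x,y]$. The last two identities show that $\int k=0$, so
\begin{equation}\label{eq:half}
\kappa(x,y)=\frac2{d^2}\int_a^bk_+=\frac2{d^2}\int_a^bk_- .
\end{equation}

\begin{lemma}\label{lem:convex}
If $\tau_q(t)-t^2$ is concave, then $A$ and $B$ are convex. If $\tau_q$ is concave, then $A$ and $B$ are log-convex and $\E[Z^2]<\infty$.
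\end{lemma}

\begin{proof}
Let $w(t)-\alpha t^2$ be concave, with $\alpha\in\{0,1\}$. Then $w$ and $B'$ are locally Lipschitz. Let $t$ be a point where $w$ is differentiable. For $v\in(t,b)$,
\begin{align*}
0\le(v-t)\rho(v)&=\int_t^v\big(w(u)-u(u-t)\big)q(u)\,du\\
&\le\int_t^v\big(w(t)+(w'(t)-t)(u-t)-(1-\alpha)(u-t)^2\big)q(u)\,du .
\end{align*}
Let $v\to b$. We find that $V=w\bar F+(s+w')\Gamma_2$ satisfies $V(t)\ge0$, and that $V(t)\ge\E[(Z-t)_+^2]$ if $\alpha=0$. Differentiating \eqref{eq:AB} gives $wB''=B-(s+w')B'=V/(\rho w)$ almost everywhere, so $B$ is convex. If $\alpha=0$, the Cauchy--Schwarz inequality yields $\bar FV\ge\Gamma_2^2$, which is $BB''\ge(B')^2$. Reflection gives the claims on $A$ and on the left tail.
\end{proof}

\begin{proposition}\label{prop:concave}
If $A(y)\ge\hat A$ and $B(y)\ge\hat B$, then $\kappa(x,y)\le2$. If $A$ and $B$ are log-convex, then $\kappa(x,y)\le1$.
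\end{proposition}

\begin{proof}
In both cases $k\le0$ outside $[x,y]$. On $(x,y)$ we have $k\le k(x+)\le d$, and \eqref{eq:half} gives the first claim.

For the second, let $\mu=A'(x)/A(x)$ and $\nu=-B'(x)/B(x)$. By \eqref{eq:AB}, $(w\bar FA)(x)\,(\mu+\nu)=1$. For $u\in(x,y)$, log-convexity gives
\[
\frac{F(u)B(y)}{\bar F(u)A(x)}=\frac{A(u)}{A(x)}\,\frac{B(y)}{B(u)}\ge e^{\mu(u-x)-\nu(y-u)}\ge1+\mu(u-x)-\nu(y-u).
\]
Since $\hat A=A(x)(1+\mu d)$, it follows that
\[
k(u)\le w(x)\bar F(u)A(x)(\mu+\nu)(y-u)=\frac{\bar F(u)}{\bar F(x)}(y-u)\le y-u .
\]
Hence $\int k_+\le d^2/2$.
\end{proof}

For a log-concave target the Mills ratios need not be convex, and another argument is required. It uses only that $F$ and $\bar F$ are log-concave. This property, called bi-log-concavity in \cite{DKW}, holds for log-concave $q$ by Pr\'ekopa's theorem \cite{Pr}.

\begin{proposition}\label{prop:logconcave}
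If $F$ and $\bar F$ are log-concave, then $\kappa(x,y)\le2$.
\end{proposition}

\begin{proof}
Introduce the positive functions
\[
\lambda_-=\frac qF,\quad\lambda_+=\frac q{\bar F},\quad e_-=\frac{\Gamma_1}F,\quad e_+=\frac{\Gamma_2}{\bar F},\quad m_-=\frac1A,\quad m_+=\frac1B,\quad c_\pm=\lambda_\pm e_\pm .
\]
They satisfy $m_\pm(t)=e_\pm(t)\pm t$, $m_\pm'=\pm c_\pm$ and $w=m_\pm/\lambda_\pm$. By hypothesis $\lambda_-$ is nonincreasing and $\lambda_+$ is nondecreasing. Thus $\Gamma_2(t)=\int_t^bq/\lambda_+\le\bar F(t)/\lambda_+(t)$, that is, $c_+\le1$. Similarly $c_-\le1$. Below, a function written without its argument is evaluated at $x$. By Proposition \ref{prop:concave}, two cases remain.

\smallskip
\emph{Case 1: $A(y)<\hat A$.} Then $k>0$ on $(x,b)$, so $\int k_-=w\Gamma_1(B(y)-\hat B)$. For $t>x$ we have $c_+(t)\ge\lambda_+e_+(t)\ge\lambda_+(e_+-(t-x))$. Integrating, $m_+(y)\ge m_++c_+d-\lambda_+d^2/2$. Also $m_+(y)\ge m_+$, and $t\mapsto1/t$ is decreasing and $m_+^{-2}$-Lipschitz on $[m_+,\infty)$. Therefore
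\[
B(y)\le\frac1{m_++c_+d}+\frac{\lambda_+d^2}{2m_+^2}\le\hat B+d^2\left(\frac{c_+^2}{m_+^3}+\frac{\lambda_+}{2m_+^2}\right).
\]
Put $\theta=B\Gamma_1=1-A\Gamma_2\in(0,1)$. Multiplying by $w\Gamma_1$ gives
\[
\int k_-\le d^2\Big(Q+\frac\theta2\Big),\qquad Q=\frac{q\,\Gamma_1\Gamma_2^2}{\bar F\rho^2}.
\]
Now $Q=FQ+\bar FQ=c_+\theta(1-\theta)+c_-(1-\theta)^2\le1-\theta$. Hence $\int k_-\le d^2$.

\smallskip
\emph{Case 2: $B(y)<\hat B$.} Then $k>0$ on $(a,x)$ and $k(x+)>0$. Since $\int k=0$, the function $k$ has a zero $v\in(x,y)$ and is negative exactly on $(v,b)$. The equation $k(v)=0$ reads
\[
\frac{\hat A}{A(v)}=\frac{B(y)}{B(v)}=:1-\eta,\qquad0<\eta<1 .
\]
Using $B\Gamma_1+A\Gamma_2=1$ at $y$ and then at $v$, we obtain
\[
\int k_-=w\big(1-B(y)\Gamma_1(v)-\hat A\,\Gamma_2(v)\big)=w\eta .
\]
We must show that $w\eta\le d^2$. Let $c=c_-(x)$, $\mu=A'/A=c/m_-$ and $\omega=\mu m_+$. From $\eta\,m_+(y)=m_+(y)-m_+(v)\le y-v$ we get
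\begin{equation}\label{eq:lc1}
\mu(y-v)\ge\omega\eta .
\end{equation}
Next let $\phi(t)=m_--m_-(t)-c(t-x)$ for $t\ge x$. Then $\phi(x)=0$ and
\[
\phi'(t)=c_-(t)-c\le\lambda_-\,(e_-(t)-e_-)=\lambda_-\big((1-c)(t-x)-\phi(t)\big).
\]
It follows that $\phi(v)\le\lambda_-(1-c)\int_x^v(t-x)e^{-\lambda_-(v-t)}dt\le\lambda_-(1-c)d^2/2$. Together with \eqref{eq:lc1}, this gives
\[
1-\eta=(1+\mu d)\frac{m_-(v)}{m_-}\ge(1+\mu d)\Big(1-\mu d+\omega\eta-\frac{(1-c)d^2}{2w}\Big).
\]
Moreover $w\mu=e_-\le e_-+e_+=m_-+m_+$, so $w\mu^2\le c+\omega$. Rearranging the last display, we find
\[
w\eta\,(1+\omega+\omega\mu d)\le d^2\Big(w\mu^2+\frac{(1+\mu d)(1-c)}2\Big)\le d^2\Big(1+\omega+\frac{(\mu d-1)(1-c)}2\Big).
\]
Thus $w\eta\le d^2$ if $\mu d\le1$ or if $\omega\ge1-c$. Otherwise $w\mu^2\le c+\omega<1<\mu^2d^2$, and again $w\eta<w<d^2$.
\end{proof}

We also record a formula for $f''$. Suppose that $w$ is $C^1$ and that $A$ and $B$ are convex. Differentiating the Stein equation and \eqref{eq:AB}, and using \eqref{eq:f}, we get almost everywhere
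\begin{equation}\label{eq:r}
wf''=h'+r,\qquad r:=f-(s+w')f'=-wB''\int_a^{\,\cdot}Fh'-wA''\int_\cdot^b\bar Fh' .
\end{equation}
By \eqref{eq:tau} we have $w(B''\Gamma_1+A''\Gamma_2)=1$, hence $|r|\le1$. In the same way $|f|\le1$.

\subsection{The bounds and their proofs}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th:main} and \ref{th:general}]
Inequality \eqref{eq:local} follows from Lemma \ref{lem:comp} and \eqref{eq:T}. In particular $W_1(X,Z)\le\M(X)\sup\kappa$. Lemma \ref{lem:convex} and Propositions \ref{prop:concave} and \ref{prop:logconcave} then give the two inequalities of Theorem \ref{th:main}.

Now assume \eqref{eq:tail}, $0\le\pi\le1$ and $C_q^\star(w)<\infty$. By continuity in $y$, the bound $|R_h(x,y)|\le C_q^\star(w)(y-x)^2$ extends to the pairs in Lemma \ref{lem:split}. Hence
\[
|T_i|\le C_q^\star(w)\big(\pi_ip_i(z_i-x_i)+(1-\pi_{i+1})p_{i+1}(x_{i+1}-z_i)\big),
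\]
and summing over $i$ gives $W_1(X,Z)\le C_q^\star(w)\M(X)$.
\end{proof}

Theorem \ref{th:mesh} rests on the following $L^2$ estimate, proved in Appendix \ref{sec:proofs}.

\begin{lemma}\label{lem:energy}
If $w=\tau_q$ is concave and $C^2$, then $\int(2h'r+r^2)q\le0$ for all $h\in\cH$. Equivalently, $\int(wf'')^2q\le\int(h')^2q$.
\end{lemma}

\begin{proof}[Proof of the inequality in Theorem \ref{th:mesh}]
We take $\E[Z]=0$ and write $X$ and $\delta$ for $X_n$ and $\delta^{(n)}$. Fix compact intervals $J',J\subset(a,b)$ with $J'$ in the interior of $J$. All error terms below are uniform in $h\in\cH$ and in the cell.

By Theorem \ref{th:main}(i), $W_1(X,Z)\le\delta\to0$. Hence $\mathbb P[X\le t]\to F(t)$ and $\E[(t-X)_+]\to\Gamma_1(t)$ uniformly. For $t\in[x_i,x_{i+1})$ we have $S_i=\E[(t-X)_+]-t\,\mathbb P[X\le t]$, so $S_i=\rho(t)+o(1)$ on $J$. By \eqref{eq:f} and \eqref{eq:r}, $f'$ and $f''$ are bounded on $J$ uniformly in $h$, and so is the Lipschitz constant of $r$.

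Consider a cell contained in $J$. By \eqref{eq:T2} and an integration by parts,
\[
T_i=-S_i\int_{x_i}^{x_{i+1}}(z_i-t)f''(t)\,dt=-q(x_i)\int_{x_i}^{x_{i+1}}(z_i-t)(h'(t)+r_i)\,dt+o(\delta_i^2).
\]
Let $m$ be the midpoint of the cell and $\sigma$ the mean of $h'$ over it. The last integral equals
\[
\int_{x_i}^{x_{i+1}}(m-t)h'(t)\,dt+(z_i-m)\,\delta_i\,(\sigma+r_i).
\]
For given $\sigma$, the first term is extremal when $h'=\pm1$ with a single change of sign, so its modulus is at most $\delta_i^2(1-\sigma^2)/4$. The second has modulus at most $\delta_i^2|\sigma+r_i|/2\le\delta_i^2(1+(\sigma+r_i)^2)/4$. The sum of these two bounds is $\delta_i^2(2+2\sigma r_i+r_i^2)/4$, and therefore
\[
|T_i|\le\frac{\delta_i}4\int_{x_i}^{x_{i+1}}(2+2h'r+r^2)\,q+o(\delta_i^2).
\]
The integrand is nonnegative on $(a,b)$. By Lemma \ref{lem:energy}, the cells contained in $J$ thus contribute at most $\delta/2+o(\delta)$ to $\sum|T_i|$.

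For small $\delta$ the other cells do not meet $J'$. Since $\kappa\le1$, they contribute at most $\delta\,\mathbb P[X\notin J']$. Hence $\limsup W_1(X,Z)/\delta\le\frac12+\mathbb P[Z\notin J']$, and we let $J'$ increase to $(a,b)$.
\end{proof}

\subsection{Building extremal sequences}
The idea is to leave one prescribed gap $(x,y)$ in the support of $X$ and to make the contribution of all other cells negligible.

\begin{proof}[Proof of the lower bound in Theorem \ref{th:general}]
Let $\zeta(t)=t+w(t)/s(t)$ where $s(t)\ne0$. We first claim that there is a sequence $\xi\to a$ along which
\begin{equation}\label{eq:ends}
\zeta(\xi)\to a\quad\text{and}\quad(1+|\xi|)\,\rho(\zeta(\xi))\to0 .
\end{equation}
If $a$ is finite, this holds because $s/w=(\log\rho)'$ is unbounded near $a$. If $a=-\infty$, there is a sequence with $(s/w)(\xi)\ge(1+\eps)/|\xi|$. Otherwise $\rho(t)|t|^{1+\eps}$ would be bounded away from $0$ near $-\infty$, contradicting \eqref{eq:tail}. Along this sequence $\zeta(\xi)\le\eps\xi/(1+\eps)$. Also $|t|\rho(t)\to0$, since $\rho$ is monotone and integrable near $-\infty$. This proves \eqref{eq:ends}. There is an analogous sequence $\xi'\to b$.

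Fix $h\in\cH$ and $x<y$ with $d\,s(x)<w(x)$, where $d=y-x$. Take $\xi,\xi'$ so far along their sequences that $\xi<\zeta(\xi)<x<y<\zeta(\xi')<\xi'$. Choose a subdivision $\zeta(\xi)=t_1<\dots<t_\ell=\zeta(\xi')$ in which one interval $[t_j,t_{j+1}]$ is $[x,y]$ and all others have length at most $\eta$. Set
\[
x_0=\xi,\qquad x_i=t_i\quad(0<i<\ell),\qquad x_\ell=\xi' .
\]
For small $\eta$, the numbers $\gamma_i=1-(t_{i+1}-t_i)s_i/w_i$, $0<i<\ell$, are positive. Define $S_0,\dots,S_{\ell-1}>0$ by $S_j=1$ and $S_{i-1}=\gamma_iS_i$, and define positive masses by
\[
p_0=\frac{S_0}{s_0},\qquad p_i=\frac{S_i(t_{i+1}-t_i)}{w_i}\quad(0<i<\ell),\qquad p_\ell=-\frac{S_{\ell-1}}{s_\ell}.
\]
The partial sums of $s_ip_i$ are then $S_0,\dots,S_{\ell-1},0$. Recursion \eqref{eq:rec} gives $K_i=w_ip_i=S_i(t_{i+1}-x_i)$ for $i<\ell$, and $K_\ell=S_{\ell-1}(t_\ell-x_\ell)+w_\ell p_\ell=0$. Dividing the masses by $P=\sum p_i$, we obtain an admissible $X$ with $\pi_i=1$ for $i<\ell$ and $\pi_\ell=0$. For this variable,
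\[
P\,\M(X)=\sum_{i<\ell}p_i\delta_i+p_\ell\delta_{\ell-1}.
\]
For $0<i<\ell$, the Stein equation gives $p_i\bar h_i=S_if(t_{i+1})-S_{i-1}f(t_i)-S_iR_h(t_i,t_{i+1})/w_i$. Hence
\[
P\,\E[\bar h(X)]=\big(p_0\bar h_0-S_0f(t_1)\big)+\big(p_\ell\bar h_\ell+S_{\ell-1}f(t_\ell)\big)-\sum_{0<i<\ell}\frac{S_i}{w_i}R_h(t_i,t_{i+1}).
\]

First let $\eta\to0$. Comparing $\sum\log\gamma_i$ with Riemann sums of $-(\log\rho)'$, we see that the $S_i$ stay bounded, that $S_0\to\gamma_j\rho(t_1)/\rho(x)$ and that $S_{\ell-1}\to\rho(t_\ell)/\rho(y)$. In both displays the terms with $0<i<\ell$, $i\ne j$, have a sum tending to $0$. In the second display this uses the uniform continuity of $f'$ on $[t_1,t_\ell]$.

Then let $\xi\to a$ and $\xi'\to b$. The functions $h$ and $f$ are bounded, and $|s_0|,|s_\ell|$ stay away from $0$. So by \eqref{eq:ends} all terms coming from the two ends tend to $0$. Only the cell $[x,y]$ remains:
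\[
P\,\M(X)\to\frac{d^2}{w(x)},\qquad P\,\E[\bar h(X)]\to-\frac{R_h(x,y)}{w(x)} .
\]
The supremum of $W_1(X,Z)/\M(X)$ is therefore at least $|R_h(x,y)|/d^2$. We take the supremum over $h$, and use reflection for $y<x$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:main}]
Let $w=\tau_q$ and $\E[Z]=0$. By Fubini's theorem, \eqref{eq:tail} then amounts to $\E[|Z|^{2+\eps}]<\infty$. It holds with $\eps=1$ when $\tau_q$ is concave, because $\tau_q$ grows at most linearly and $\E[Z^2]<\infty$. It also holds in the examples below. By Theorem \ref{th:general}, it suffices to bound $C^\star=C_q^\star(\tau_q)$ from below. Note that the constraint $d\,s(x)<w(x)$ is satisfied as $y\downarrow x$.

\smallskip
\emph{The constant $1$.} As $y\downarrow x$ we have $k(y)=o(d)$, and $k'(u)=-w(x)q(u)(\hat A+B(y))\to-1$ uniformly on $(x,y)$. Hence $\int_x^yk=d^2/2+o(d^2)$, and \eqref{eq:half} gives $C^\star\ge1$ for every target.

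\smallskip
\emph{Log-concave targets.} Suppose that $q$ is differentiable at $x$. By \eqref{eq:half}, $\kappa(x,y)\ge2d^{-2}|\int_y^bk|$. Letting $y\downarrow x$ and using $A'=q\Gamma_1/\rho^2$, we get
\begin{equation}\label{eq:lower}
C^\star\ge w\Gamma_2|A''|=\frac{\Gamma_1\Gamma_2}\rho\left|\frac{q'}q+\frac F{\Gamma_1}+\frac{2xq}\rho\right|\qquad\text{at the point }x .
\end{equation}
Take the log-concave density $q(t)=\min(1,e^{L-|t|})/(2L+2)$ and let $x\uparrow L$. Here $q'(x)=0$, while $q(L)=\Gamma_2(L)=1/(2L+2)$, $\rho(L)=1/2$ and $\Gamma_1(L)\ge L$. Thus $C^\star\ge2L^2/(L+1)^2$, which tends to $2$ as $L\to\infty$.

\smallskip
\emph{Student targets.} Let $0<\alpha<1$ and let $Z$ be Student with $1+1/\alpha$ degrees of freedom. Then $\tau_q(t)=\alpha t^2+1+\alpha$, so $\tau_q(t)-t^2$ is concave. As $t\to-\infty$, the function $\rho(t)$ is equivalent to a multiple of $|t|^{-1/\alpha}$, and $A(t)\sim1/((1+\alpha)|t|)$.

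Take $x=-L$ and $y=-(1-\alpha)L$, so that $d\,s(x)=\alpha L^2<w(x)$. As $L\to\infty$ we have $w(x)\hat A=w(x)A(x)+d(1-LA(x))\sim\alpha L$. Hence, for $1-\alpha<t<1$,
\[
\frac{k(-tL)}{\alpha L}\to1-\frac{(1-\alpha)^{1/\alpha}}{(1+\alpha)\,t^{1+1/\alpha}} .
\]
By \eqref{eq:half} and Fatou's lemma,
\begin{equation}\label{eq:student}
C^\star\ge\frac2\alpha\int_{1-\alpha}^1\left(1-\frac{(1-\alpha)^{1/\alpha}}{(1+\alpha)\,t^{1+1/\alpha}}\right)_+dt .
\end{equation}
The right-hand side tends to $2$ as $\alpha\uparrow1$.

\smallskip
\emph{Part (iii).} Take $q(t)\propto e^{-t^2/2}(2+\cos nt)$ and $x=1/n$. This density is within a factor $3$ of the standard normal one. So $q,F,\Gamma_1,\Gamma_2$ and $\rho$ at $x$ stay between two positive constants, whereas $q'(x)/q(x)\to-\infty$. By \eqref{eq:lower}, $C^\star\to\infty$.
\end{proof}

\begin{remark}\label{rem:student}
For three degrees of freedom ($\alpha=1/2$), \eqref{eq:student} gives $C^\star\ge13/3-6^{2/3}>1.03$. On the other hand $|\tau_qf_h''|\le2$ by Lemma \ref{lem:convex} and \eqref{eq:r}. So this bound on the second derivative does not imply $W_1(X,Z)\le\M(X)$.
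\end{remark}

\section{Applications}\label{sec:app}

In this section $w=\tau_q$.

\subsection{Exponential and gamma approximation}
The Stein kernel is linear, so Theorem \ref{th:main}(i) replaces the constants $3/2$ and $2$ of \cite[Sections 3.1 and 3.2]{GS} by $1$. For example, let $X=\frac n2Y+1$, where $Y$ is a uniformly chosen eigenvalue of the Bernoulli--Laplace chain, counted with multiplicity. The proof of \cite[Proposition 3.2]{GS} shows that $X$ is admissible for $Z\sim\mathrm{Exp}(1)$ and that $\M(X)\le2\sqrt{2/n}+2/n$. This number therefore bounds $W_1(X,Z)$.

\subsection{Beta approximation}
Let $Z\sim\mathrm{Beta}(\alpha,\beta)$ with $\alpha,\beta>0$, and let $c=\alpha+\beta$. The Stein kernel $\tau_q(x)=x(1-x)/c$ is concave.

\begin{proposition}\label{prop:beta}
Let $\lambda\ge1$ and $N\ge1$. Let $Y$ have the beta-binomial law $p_i\propto\binom Ni\Gamma(i+\lambda\alpha)\Gamma(N-i+\lambda\beta)$, $0\le i\le N$. Set
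\[
\delta=\sqrt{\frac{\lambda c+1}{(c+1)N(N+\lambda c)}},\qquad X=\frac\alpha c+\delta\Big(Y-\frac{N\alpha}c\Big).
\]
If $N\delta<1$, then $0\le\pi\le1$ and $W_1(X,Z)\le\delta$.
\end{proposition}

\begin{proof}
We have $\E[Y]=N\alpha/c$ and $\Var[Y]=N\alpha\beta(N+\lambda c)/(c^2(\lambda c+1))$. Hence $X$ has the mean and variance of $Z$, which gives \eqref{eq:stand} because $\tau_q$ is quadratic. As $N\delta<1$, the support of $X$ lies in $(0,1)$.

Let $u(i)=i(N-i+\lambda\beta)/(\lambda c)$. The ratio $p_{i+1}/p_i$ shows that $p_{i+1}u(i+1)-p_iu(i)=(\E[Y]-i)p_i$. Thus $S_i=\delta p_{i+1}u(i+1)$, and by \eqref{eq:rec}
\[
K_i=\sum_{j\le i}p_j\big(w_j-\delta^2u(j)\big).
\]
The bracket is a polynomial in $j$ of degree at most $2$, in which the coefficient of $j^2$ is $-\delta^2(1-1/\lambda)/c\le0$. It is positive at $j=0$, so it changes sign at most once on $[0,N]$. Thus $K_i$ first increases from $K_0>0$ and then decreases to $K_N=0$, and $\pi\ge0$. The same argument applied to $1-X$, with $\alpha$ and $\beta$ exchanged, gives $\pi\le1$. Theorem \ref{th:main}(i) completes the proof.
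\end{proof}

The case $\lambda=1$ is the P\'olya--Eggenberger urn, and $\delta=1/\sqrt{N(N+c)}$. The general bound in \cite[Proposition 3.6]{GS} is $C(\alpha,\beta)\delta$, where $C(\alpha,\beta)>1$ is unbounded and, for instance, $C(3/2,3/2)=5$.

The case $\lambda=N/(N-c)$, with $N>c$, is the stationary law of the Moran model of Example \ref{ex:moran}. Fulman \cite{Fu} studied it in a smooth metric. Here we obtain
\[
W_1(X,Z)\le\delta=\sqrt{\frac1{N^2}-\frac c{(c+1)N^3}} .
\]
In \cite[Proposition 3.8]{GS} the bound $C(\alpha,\beta)\delta$ is proved for $\alpha,\beta>1$ and large $N$, and it is conjectured there to hold for all parameters. The conjecture is thus true, with constant $1$.

\subsection{Normal approximation}
Let $Z$ be standard normal. Let $X$ be a standardised law on consecutive integers, with standard deviation $\sigma$ before standardisation and with $0\le\pi\le1$. The binomial, Poisson and hypergeometric laws of \cite[Section 2.4]{GS} are examples. Theorem \ref{th:mesh} gives $W_1(X,Z)\le(\frac12+o(1))/\sigma$ as $\sigma\to\infty$, uniformly over all such laws, instead of $1/\sigma$.

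\begin{proof}[Proof of the equality case in Theorem \ref{th:mesh}]
Let $Y_1,Y_2,\dots$ be independent, equal to $0$ with probability $\eps$ and to $\pm1$ with probability $(1-\eps)/2$ each. After standardisation, their weights are $(1,\frac12,0)$. By \cite[Lemma 3.9]{GS}, the weights of a standardised sum of independent integer-valued variables are conditional expectations of a convex combination of the weights of the summands. So $X_n=\delta^{(n)}(Y_1+\dots+Y_n)$, with $\delta^{(n)}=(n(1-\eps))^{-1/2}$, has mesh $\delta^{(n)}$ and weights in $[0,1]$.

As $\eps\to0$ with $n$ fixed, $X_n$ converges in $W_1$ to a variable carried by a lattice of span $2/\sqrt n$. The mean distance from $Z$ to this lattice is $(1+o(1))/(2\sqrt n)$ as $n\to\infty$. If $\eps=\eps_n\to0$ fast enough, we therefore have $\liminf W_1(X_n,Z)/\delta^{(n)}\ge\frac12$.
\end{proof}

\begin{remark}
The passage to the limit in Theorem \ref{th:mesh} is necessary. For $n=1$ and $\eps\to0$ the ratio above tends to $\E\big||Z|-1\big|=0.535\ldots$
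\end{remark}

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[End of the proof of Lemma \ref{lem:comp}]
Let $I=\N$ and suppose that the right-hand side of \eqref{eq:local} is finite. With $\sigma_n=(f_{n+1}-f_n)/\delta_n$, this implies
\begin{equation}\label{eq:abs}
\sum_{n\ge1}|K_n|\,|f_n'-\sigma_n|+\sum_{n\ge1}|L_{n+1}|\,|f_{n+1}'-\sigma_n|<\infty .
\end{equation}
In particular $\sum T_i$ converges, and by \eqref{eq:tel} $U_n$ has a finite limit $U$. Since $S_nf_n\to0$ and $p_ng_n\to0$, we have $K_nf_n'\to U$ and $L_nf_n'\to-U$.

Suppose that $U\ne0$. Then \eqref{eq:abs} shows that $\sum|1-\sigma_n/f_n'|$ and $\sum|1-\sigma_n/f_{n+1}'|$ converge, the sums being over large $n$. Hence $\sum|f_{n+1}'/f_n'-1|<\infty$, and $(f_n')$ is bounded. But by \eqref{eq:stand},
\[
|K_n|=\Big|\sum_{j>n}\big((x_j-x_n)s_j+w_j\big)p_j\Big|\le\sum_{j>n}\big((x_j-x_0)|s_j|+w_j\big)p_j\to0 .
\]
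So $K_nf_n'\to0$, a contradiction. Thus $U=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Take $\E[Z]=0$. Using $\rho'=sq$, $s'=-1$ and $r=f-(s+w')f'$, we compute
\[
\big(\rho f'(f+r)\big)'=2\rho f''r+q\Big(2sff'+\big((3-w'')w-s(s+w')\big)(f')^2\Big).
\]
By \eqref{eq:r}, $(2h'r+r^2)q=2\rho f''r-qr^2$. Hence, almost everywhere,
\[
(2h'r+r^2)\,q=\big(\rho f'(f+r)\big)'-q\Big((f-w'f')^2+\big(sw'+(3-w'')w\big)(f')^2\Big).
\]
Concavity gives $w''\le0$ and $w(t)-tw'(t)\ge w(0)>0$, so the last bracket is nonnegative.

It remains to check that the locally Lipschitz function $\rho f'(f+r)$ tends to $0$ at both ends. We know that $|f+r|\le2$ and that $\rho\to0$. Near $b$, the function $f'$ is a multiple of $B'$, which is bounded there because $B$ is convex and decreasing. Near $a$ the same holds with $A$, which is convex and increasing. Integration over $(a,b)$ gives the claim.
\end{proof}

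\end{document}
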